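\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{titlesec}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\titleformat{\section}[block]{\normalfont\large\scshape\centering}{\thesection.}{0.3em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{0.35em}{}[.]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\End}{\operatorname{End}}
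\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Cc}{C_{\mathrm c}^\infty}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\res}{res}

\title{\large\bfseries A PROPER-TIME PROOF OF THE RESIDUE FORMULA FOR PSEUDO-RIEMANNIAN SPECTRAL ZETA DENSITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-4em}

\begin{center}
\begin{minipage}{0.92\textwidth}\small
\textbf{Abstract.} Let $P$ be a non-trapping operator of Laplace type on a scattering space of any dimension and signature. Sadat Kyaee proved that the diagonal of $(P\pm i\eps)^{-\alpha}$ continues meromorphically in $\alpha$, with residues given by the Hadamard coefficients. We give a short proof of this theorem. The complex power is the Mellin transform of a cut-off Schwinger--DeWitt kernel plus an entire remainder, and the remainder is controlled by non-stationary phase and a positive commutator estimate proved here. Neither the uniform estimates for the Hadamard parametrix nor the theorem on the Feynman wavefront set of the resolvent is used.
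\end{minipage}
\end{center}

\section{Introduction}

\subsection{Introduction and main results}

On a closed Riemannian manifold, the poles of the spectral zeta density can be read off from the short-time expansion of the heat kernel by a Mellin transform \cite{MP}. In indefinite signature there is no heat semigroup, and it is much less clear that spectral theory sees local geometry. Dang and Wrochna \cite{DW} showed that it does for the wave operator on globally hyperbolic, non-trapping Lorentzian scattering spaces of even dimension. With Vasy \cite{DVW}, they treated operators which need not be self-adjoint. Sadat Kyaee \cite{SK} then removed the restrictions on dimension and signature.

The purpose of this paper is to give a simpler proof of the main theorem of \cite{SK}, close to the Riemannian argument. Put
\[
\mathcal P_n=\{\tfrac n2-k \mid k\in\N_0\}\setminus(-\N_0).
\]

\begin{theorem}[{\cite[Thm.~1.1]{SK}}; cf.~Theorem \ref{thm:expansion} and \S\ref{ss:residues}]\label{thm:main}
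Let $(M,g)$ be a pseudo-Riemannian scattering space of signature $(\kappa,n-\kappa)$ and $E$ a Hermitian bundle. Suppose that $P\in\mathrm{Diff}^{2,0}_{\mathrm{sc}}(M;E)$ is of Laplace type and satisfies the non-trapping hypothesis \cite[Hyp.~3.4]{SK}, recalled in Remark \ref{rem:compare}. Let $\eps>0$.

For $\Re\alpha>\frac n2$, the kernel of $(P\pm i\eps)^{-\alpha}$ has a restriction to the diagonal
\[
\zeta^\pm_\eps(\alpha)=\iota_\Delta^*(P\pm i\eps)^{-\alpha}\in\mathcal D'(M;\End E).
\]
This continues meromorphically to $\C$, with at most simple poles, all lying in $\mathcal P_n$. If $\frac n2-k\in\mathcal P_n$ and $u_j$ are the Hadamard coefficients \eqref{eq:transport}, then
\begin{equation}\label{eq:main}
\res_{\alpha=\frac n2-k}\zeta_\eps^\pm(\alpha)(x)
=\frac{(\mp i)^\kappa}{(4\pi)^{n/2}\,\Gamma(\frac n2-k)}
\sum_{j=0}^k\frac{(\mp i\eps)^{k-j}}{(k-j)!}\,u_j(x,x).
\end{equation}
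In particular, as $\eps\to0^+$ the residue tends to $(\mp i)^\kappa(4\pi)^{-n/2}\Gamma(\frac n2-k)^{-1}u_k(x,x)$.
\end{theorem}

The only result we import from the spectral theory of $P$ is that the resolvent exists and is bounded on the integration contour (\S\ref{ss:powers}). This is already needed to define the operators in the statement. Everything else is proved below from textbook facts.

\subsection{Main ideas of the proof}

The proof in \cite{SK} compares the resolvent $R(z)=(P-z)^{-1}$ with a Hadamard parametrix depending on $z$. It rests on three substantial ingredients. These are the H\"older and microlocal estimates, uniform in $z$, for the distributions that make up the parametrix \cite[\S\S4--6]{DW}; the uniform Feynman wavefront set of $R(z)$ \cite[Prop.~3.8]{DVW}; and a composition calculus for uniform operator wavefront sets. We use none of them, for two reasons.

First, we do not integrate out the proper time $t$ until the end. Let $U(t)$ be the cut-off Schwinger--DeWitt parametrix for $\partial_t+iP$, and let $r(t)$ be its error. Then
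\[
R(z)=i\int_0^1e^{itz}U(t)\,dt-\int_0^1e^{itz}R(z)r(t)\,dt .
\]
For $t>0$ the kernels $U(t)$ and $r(t)$ are smooth and explicit, and they do not depend on $z$. The first term gives a Mellin transform, which carries all the poles. In the second, $r(t)$ is $O(t^\infty)$ on test functions, and a factor $t^je^{itz}$ absorbs powers of $z$ on the contour. So we need no decay of $R(z)$, and the remainder is entire in $\alpha$.

Second, to restrict the remainder to the diagonal we only need to know that a wave emitted from a point $q$ of the cosphere bundle does not come back to $q$. This involves only the backward bicharacteristic from $q$. It follows from a commutator estimate with constant orders, in which $\Re z$ cancels and $\Im z$ has a favourable sign. The sinks, variable orders and second microlocalization play no part.

\subsection{Related work and context}

The tools are known; our contribution is the route through them. The proper-time ansatz is due to Schwinger and DeWitt \cite{Schwinger,DeWitt}. Hassell and Wunsch \cite{HW} use it in their construction of the Schr\"odinger propagator on Riemannian scattering manifolds, and its flat version appears in \cite{DW,SK} as an integral representation of the model distributions. The observation that the absence of closed null bicharacteristics is what permits restriction to the diagonal is Sadat Kyaee's \cite[Lem.~3.17]{SK}. Lemma \ref{lem:noreturn} is a version of it.

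Proposition \ref{prop:incoming} combines H\"ormander's commutator method with Melrose's estimate at a radial source \cite{Melrose}, first used for this class of wave operators by Vasy \cite{Vasy}. Its first step trades regularity for decay by means of $\Im z>0$. This idea goes back to Taira \cite{Taira}; see also \cite{DVW,JMS}. Nakamura and Taira \cite{NT} simplified the proof of essential self-adjointness with a related incoming estimate at fixed $z$. Wrochna and Zeitoun \cite{WZ} gave elementary uniform resolvent estimates for compactly supported perturbations of static spacetimes, and then relied on \cite{DW} for the zeta density.

\subsection{Structure of the paper}

Section \ref{s:setup} fixes the setting and lists the facts we quote. Section \ref{s:incoming} contains the commutator estimate. Theorem \ref{thm:main} is proved in Section \ref{s:powers}, and Section \ref{s:app} records its consequences.

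\section{Scattering geometry and analytic setup}\label{s:setup}

\subsection{Scattering geometry}

Let $M$ be the interior of a compact $n$-manifold $\overline M$ with boundary defining function $\rho$. Let $g$ be a non-degenerate scattering metric with $\kappa$ positive directions, and let $E\to\overline M$ be Hermitian. Adjoints and kernels are taken with respect to $d\mathrm{vol}_g$. The operator $P\in\mathrm{Diff}^{2,0}_{\mathrm{sc}}(M;E)$ has principal symbol $p\Id$, where $p=-g^{-1}(\xi,\xi)$. Thus $P=\Box^\nabla+B$, where $\Box^\nabla=g^{jk}\nabla^2_{jk}$ for a unique connection $\nabla$, and $B$ is an endomorphism.

Let $|\xi|$ be the length in an auxiliary Riemannian scattering metric, and let $X={}^{\mathrm{sc}}S^*\overline M$. This is a compact manifold with boundary $\{\rho=0\}$ and interior $S^*M$. We write $[x,\xi]$ for its points, and identify functions on $X$ with functions homogeneous of degree zero in $\xi$. Define $V$ by
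\[
H_p=\partial_\xi p\cdot\partial_x-\partial_xp\cdot\partial_\xi=\rho|\xi|\,V .
\]
It induces a smooth vector field on $X$, tangent to $\partial X$, whose flow $\Phi_t$ preserves $\Sigma=\{p=0\}\subset X$. The functions $\beta=V\log\rho$ and $\beta_\infty=V\log|\xi|$ are smooth on $X$. We use the non-trapping hypothesis only through the following consequences.

\begin{hypothesis}\label{hyp}\leavevmode
\begin{enumerate}
\item[(a)] $P-P^*\in\Psi_{\mathrm{sc}}^{1,-1}(M;E)$.
\item[(b)] There is $0\le w\in C^\infty(X)$ such that $L=\Sigma\cap\{w=0\}$ lies in $\partial X$, and $Vw>0$ on $\Sigma\setminus L$ near $L$. Moreover $\beta>0$ and $\beta_\infty=0$ on $L$.
\item[(c)] For every $q\in\Sigma\cap S^*M$, we have $\Phi_{-t}(q)\to L$ as $t\to+\infty$.
\end{enumerate}
\end{hypothesis}

\begin{remark}[The hypothesis of \cite{SK}]\label{rem:compare}
There, $P-P^*$ lies either in $\Psi^{1,-1-\delta}_{\mathrm{sc}}$, or in $\Psi^{1,-1}_{\mathrm{sc}}$ with an additional smallness condition. Both cases give (a).

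The flow in $\Sigma$ is assumed to have a source $L_-$ and a sink $L_+$ in $\partial X$ \cite[Def.~3.1]{SK}. At the source this means that $L_-$ has a quadratic defining function $\rho_-$ in $\Sigma\cap\partial X$ such that, modulo terms vanishing cubically at $L_-$,
\[
V\rho_-\ge c_1\rho_-,\qquad V\rho=c_2\rho,\qquad V|\xi|^{-1}=c_3|\xi|^{-1}.
\]
Here the $c_j$ are smooth, and $c_1>0$, $c_2>0$, $c_3=0$ on $L_-$. At the sink the same holds for $-V$, so the sign convention for $H_p$ is immaterial. Take $w=\rho_-+\rho^2$ and $L=L_-$. On $\Sigma$, the function $w$ is comparable to the squared distance to $L$. Hence $Vw\ge cw-Cw^{3/2}$ there, and (b) follows.

Finally, each bicharacteristic is assumed to stay in $L_\pm$ or to run between $L_-$ and $L_+$. An interior one cannot tend to $L_+$ in backward time, because $V\log\rho<0$ near $L_+$. This gives (c).
\end{remark}

\subsection{The sc-calculus}

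We drop the subscript sc. The symbol class $S^{s,\ell}$ is modelled on the estimates $|\partial_x^j\partial_\xi^ka|\le C\langle x\rangle^{\ell-|j|}\langle\xi\rangle^{s-|k|}$. The corresponding operators form $\Psi^{s,\ell}$, and $H^{s,\ell}=\rho^\ell H^s$ has norm $\|\cdot\|_{s,\ell}$. We fix a linear quantization $\Op$. Symbols given only for large $|\xi|$ are understood to be multiplied by a fixed cut-off supported in $|\xi|\ge1$.

We use the standard rules for products, adjoints, boundedness and elliptic parametrices \cite{Melrose,Minicourse}. We also use the sharp G\aa rding inequality for systems \cite[Thm.~18.6.14]{Hormander}: if $D=D^*\in\Psi^{2s,2\ell}$ has a non-negative symbol modulo $S^{2s-1,2\ell}$, then
\begin{equation}\label{eq:garding}
\langle Dv,v\rangle\ge-C\|v\|_{s-1/2,\ell}^2 .
\end{equation}
All of these are uniform for bounded families of symbols.

We write $\WF'(A)\subset X$ for the part of the microsupport of $A\in\Psi^{s,\ell}$ at fibre infinity. If it is empty, then $A\in\Psi^{-\infty,\ell}$. A family of distributions $u$ is \emph{bounded in $H^{s,\ell}$ on} an open set $O\subset X$ if $Qu$ is bounded in $H^{s,\ell}$ for every $Q\in\Psi^{0,0}$ with $\WF'(Q)\subset O$. It is \emph{uniformly smooth} on $O\subset S^*M$ if this holds for all $s$. As for the ordinary wavefront set, the latter property means that in a chart $\widehat{\psi u}(\xi)=O(\langle\xi\rangle^{-\infty})$, uniformly in the family, for $\xi$ in any closed cone $\cC$ with $[\supp\psi\times\cC]\subset O$.

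Let $A=\Op(a)$ with $a\in S^{s,\ell}$ real and scalar, and put $C_A=i(P^*A^*A-A^*AP)$. With the inner product linear in its first argument, $f=(P-z)u$ satisfies
\begin{equation}\label{eq:energy}
2\Im z\,\|Au\|^2-\langle C_Au,u\rangle=-2\Im\langle Af,Au\rangle .
\end{equation}
This is immediate for Schwartz $u$, and extends by density to $u\in H^{s+2,\ell}$. Since $C_A=i[P,A^*A]+i(P^*-P)A^*A$, Hypothesis \ref{hyp}(a) shows that $C_A\in\Psi^{2s+1,2\ell-1}$. Modulo $S^{2s,2\ell-1}$, its symbol is
\begin{equation}\label{eq:symbol}
H_p(a^2)+\nu a^2,\qquad\text{where }\nu=\nu^*\le 2C_0\,\rho|\xi|\ \text{ for }|\xi|\ge1 .
\end{equation}
Here $\nu$ is the principal symbol of $i(P^*-P)$, and $C_0$ is a constant.

\subsection{Complex powers}\label{ss:powers}

Let $\gamma$ be a contour in the open upper half-plane which runs from left to right below the cut $i\eps+i[0,\infty)$ and avoids the spectrum of $P$. Outside a compact set it consists of the rays $i\eps+e^{i(\pi-\theta)}\R_+$ and $i\eps+e^{i\theta}\R_+$, where $0<\theta<\frac\pi2$. In particular,
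\begin{equation}\label{eq:sector}
\Im z\ge c\langle z\rangle\quad\text{on }\gamma .
\end{equation}
The definition of the complex powers in \cite[\S3]{SK} rests on the existence and boundedness of the resolvent along such a contour \cite[Thms.~3.3, 3.9 and Prop.~3.6]{DVW}. We need only this weak form:
\begin{itemize}
\item[(R)] For some $m\in\N_0$, the resolvent $R(z):H^{m,m}\to H^{-m,-m}$ is continuous and uniformly bounded for $z$ on $\gamma$ and on its complex conjugate. Also $R(z)(P-z)f=(P-z)R(z)f=f$ for $f\in\Cc$.
\end{itemize}
If $P$ is formally self-adjoint, (R) follows from essential self-adjointness \cite{Vasy}, with $m=0$. It carries no microlocal information: it also holds for the wave operator on the square flat torus, whose null space is infinite dimensional and which has no zeta density.

For $f\in\Cc$ we have $R(z)f=z^{-1}(R(z)Pf-f)$. Hence
\begin{equation}\label{eq:def}
(P-i\eps)^{-\alpha}f=\frac1{2\pi i}\int_\gamma(z-i\eps)^{-\alpha}R(z)f\,dz,\qquad -\tfrac{3\pi}2<\arg(z-i\eps)<\tfrac\pi2,
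\end{equation}
converges for $\Re\alpha>0$. The operator $(P+i\eps)^{-\alpha}$ is defined by the reflected formula.

The restriction to the diagonal $\Delta$ has the same meaning as in \cite{SK}. Suppose a kernel is the sum of a continuous kernel and a distribution whose wavefront set misses the conormal bundle $N^*\Delta$. We restrict the first pointwise and the second by H\"ormander's pullback \cite[Thm.~8.2.4]{Hormander}. The result does not depend on the splitting, since both restrictions are limits of the restrictions of local mollifications.

\section{Regularity along incoming bicharacteristics}\label{s:incoming}

For a compact set $W\subset S^*M$, define
\[
\Omega(W)=\bigl(X\setminus(\Sigma\cup W)\bigr)\ \cup\
\{q\in\Sigma\mid \Phi_{-t}(q)\notin W\text{ for }t\ge0,\text{ and }\Phi_{-t}(q)\to L\}.
\]
For small $w_0>0$, the set $\Sigma_0=\Sigma\cap\{w\le2w_0\}$ misses $W$, and $Vw>0$ on $\Sigma_0\setminus L$. Backward orbits from $\Sigma_0$ therefore stay in $\Sigma_0$ and tend to $L$. So a point of $\Sigma$ lies in $\Omega(W)$ exactly when its backward orbit reaches $\{w<w_0\}$ without meeting $W$. It follows that $\Omega(W)$ is open and contains $\Sigma_0$. In this section we abbreviate it to $\Omega$.

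\subsection{An escape function}

\begin{lemma}\label{lem:escape}
Let $q\in\Omega\cap\Sigma$, and let $\mu$ be a continuous real function on $X$ which is negative on $L$. There is $0\le a\in\Cc(\Omega)$ with $a(q)>0$ and $Va+\mu a\le0$ in a neighbourhood of $\Sigma$.
\end{lemma}

\begin{proof}
Decrease $w_0$ so that $\mu<0$ on $\Sigma_0$. Let $a_0=\psi(w)$, where $\psi$ is smooth and non-increasing, equal to $1$ on $(-\infty,w_0]$ and to $0$ on $[2w_0,\infty)$. Since $Vw>0$ on the compact set $\Sigma\cap\{w_0\le w\le 2w_0\}$, there is $c>0$ such that $Va_0+\mu a_0\le-ca_0$ near $\Sigma$.

Choose $T>0$ with $w(\Phi_{-T}(q))<w_0$. Take a smooth $0\le\vartheta\le1$ with $\vartheta(q)=1$, supported so close to $q$ that $\Phi_{-t}(\supp\vartheta)\subset\Omega$ for $0\le t\le T$ and $w<w_0$ on $\Phi_{-T}(\supp\vartheta)$. With $C=\max\mu$, put
\[
a_1=\int_0^Te^{Ct}\,\vartheta\circ\Phi_t\,dt .
\]
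Then
\[
Va_1+\mu a_1\le Va_1+Ca_1=e^{CT}\vartheta\circ\Phi_T-\vartheta\le e^{CT}a_0 .
\]
So $a=a_1+c^{-1}e^{CT}a_0$ satisfies the inequality, and $a(q)>0$. Its support meets $\Sigma$ inside $\Omega$. Multiplying $a$ by a cut-off equal to $1$ near $\Sigma$ puts the whole support in $\Omega$.
\end{proof}

\subsection{The uniform estimate}

\begin{proposition}\label{prop:incoming}
Consider a family of equations $(P-z)u=f$ with $z\in\gamma$. Suppose that $u$ is bounded in $H^{-m,-m}$, and that $f$ is bounded in $L^2$, supported in a fixed compact subset of $M$, and uniformly smooth on $S^*M\setminus W$. Then $u$ is uniformly smooth on $\Omega\cap S^*M$.
\end{proposition}

\begin{proof}
All bounds below are uniform over the family and over $\delta\in(0,1]$. By assumption, $f$ is bounded in every $H^{0,\ell}$, and it is bounded in every $H^{s,\ell}$ on $\Omega$.

\smallskip
\emph{Step 1: decay at the expense of regularity.} Suppose $u$ is bounded in $H^{s+1/2,\ell-1/2}$, with $s\le0$. Take $\psi\in\Cc(\R)$ real and equal to $1$ near $0$, and let
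\[
A_\delta=\Op\bigl(\rho^{-\ell}\langle\xi\rangle^s\,\psi(\delta|\xi|)\,\psi(\delta/\rho)\bigr).
\]
Each $A_\delta$ lies in $\Psi^{-\infty,-\infty}$, and the family is bounded in $\Psi^{s,\ell}$. So $C_{A_\delta}$ is bounded in $\Psi^{2s+1,2\ell-1}$, and \eqref{eq:energy} and \eqref{eq:sector} give $\|A_\delta u\|^2\le C+C\|A_\delta u\|$. Letting $\delta\to0$ shows that $u$ is bounded in $H^{s,\ell}$. By iteration,
\begin{equation}\label{eq:decay}
u\text{ is bounded in }H^{-m-k,\,-m+k}\text{ for every }k\in\N_0 .
\end{equation}
Consequently, error terms in $\Psi^{-\infty,\ell}$ are harmless for every $\ell$, and we may microlocalize on $X$ as on a closed manifold. For instance, $u$ is bounded in $H^{s,\ell}$ on $O$ as soon as each $q\in O$ admits an $F\in\Psi^{s,\ell}$, elliptic at $q$, with $Fu$ bounded in $L^2$.

Now fix $\ell$ so large that $(\ell+\frac12)\beta>C_0+1$ on $L$. By \eqref{eq:decay}, $u$ is bounded in $H^{s,\ell}$ for some $s$. It therefore suffices to assume that $u$ is bounded in $H^{s-1/2,\ell}$ on $\Omega$, and to deduce that it is bounded in $H^{s,\ell}$ on $\Omega$.

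\smallskip
\emph{Step 2: points outside $\Sigma$.} Let $a\in\Cc(\Omega\setminus\Sigma)$. Since $p$ is real, \eqref{eq:sector} gives $|p-z|\ge c|p|$. So $b_z=a/(p-z)$ is bounded in $S^{-2,0}$. In the identity
\[
\Op(a)u=\Op(b_z)f-\bigl(\Op(b_z)P-\Op(b_zp)\bigr)u,
\]
the operator in parentheses is bounded in $\Psi^{-1,0}$ and uniformly microsupported in $\supp a$. Hence $u$ is bounded in $H^{s,\ell}$ on $\Omega\setminus\Sigma$.

\smallskip
\emph{Step 3: points of $\Sigma$.} Let $q\in\Omega\cap\Sigma$. By \eqref{eq:decay}, there is $N\ge1$ with $u\in H^{s+2-N,\ell+1}$. Put
\[
h_\delta=\rho^{-\ell-1/2}\,|\xi|^{s-1/2}\,(1+\delta|\xi|)^{-N},\qquad
\mu=-(\ell+\tfrac12)\beta+(|s|+N+1)|\beta_\infty|+C_0+1 .
\]
Then $V\log h_\delta+C_0+1\le\mu$. Also $\mu<0$ on $L$, because $\beta_\infty$ vanishes there. Take $a$ from Lemma \ref{lem:escape}, and choose a real $e\in\Cc(\Omega\setminus\Sigma)$ with $a(Va+\mu a)\le e^2$. Define
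\[
A_\delta=\Op(h_\delta a),\qquad
F_\delta=\Op\bigl((\rho|\xi|)^{1/2}h_\delta a\bigr),\qquad
G_\delta=\Op\bigl((\rho|\xi|)^{1/2}h_\delta e\bigr).
\]
The first family is bounded in $\Psi^{s-1/2,\ell+1/2}$, and the other two in $\Psi^{s,\ell}$. For large $|\xi|$, the symbol \eqref{eq:symbol} of $C_{A_\delta}$ is at most
\[
2\rho|\xi|h_\delta^2\,a\bigl(Va+(V\log h_\delta+C_0)a\bigr)\le2\rho|\xi|h_\delta^2\,(e^2-a^2).
\]
Thus the family
\[
D_\delta=2G_\delta^*G_\delta-2F_\delta^*F_\delta-C_{A_\delta}
\]
is bounded in $\Psi^{2s,2\ell}$ and has a non-negative symbol, modulo a bounded subset of $S^{2s-1,2\ell}$. It is microsupported in a fixed compact subset of $\Omega$. Let $Q\in\Psi^{0,0}$ be microlocally the identity near that set, with $\WF'(Q)\subset\Omega$. By \eqref{eq:decay}, \eqref{eq:garding} and the induction hypothesis,
\[
\langle D_\delta u,u\rangle\ge\langle D_\delta Qu,Qu\rangle-C\ge-C\|Qu\|_{s-1/2,\ell}^2-C\ge-C' .
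\]
The choice of $N$ makes \eqref{eq:energy} valid for $A_\delta$. Dropping its non-negative first term, we obtain
\[
2\|F_\delta u\|^2\le2\|G_\delta u\|^2+2\|A_\delta f\|_{0,1/2}\,\|A_\delta u\|_{0,-1/2}+C'.
\]
The three norms on the right are bounded by Step 2, by the assumption on $f$, and by the induction hypothesis, respectively. Letting $\delta\to0$, we find that $F_0u$ is bounded in $L^2$. Since $F_0\in\Psi^{s,\ell}$ is elliptic at $q$, the induction is complete.
\end{proof}

\section{Complex powers in proper time}\label{s:powers}

\subsection{Transport equations and the parametrix}

Let $\cU$ be a neighbourhood of $\Delta$ which is the diffeomorphic image, under $(y,v)\mapsto(\exp_yv,y)$, of a fibrewise star-shaped neighbourhood of the zero section of $TM$. For $x=\exp_yv$, put
\[
\sigma(x,y)=-\tfrac14\,g_y(v,v).
\]
In normal coordinates centred at $y$, let $\cE=v\cdot\partial_v$ and $\mathfrak h=\cE\log|\det g|^{1/2}$. The Gauss lemma gives, in the variable $x$,
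\begin{equation}\label{eq:gauss}
\operatorname{grad}\sigma=-\tfrac12\cE,\qquad p(x,d_x\sigma)=\sigma,\qquad\Box_g\sigma=-\tfrac12(n+\mathfrak h).
\end{equation}
Similarly $d_y\sigma=\frac12g_y(v,\cdot)$. Hence $d_x\sigma$ and $d_y\sigma$ are non-zero off $\Delta$, and
\begin{equation}\label{eq:flow}
(x,d_x\sigma)=\exp(H_p)(y,-d_y\sigma).
\end{equation}

The \emph{Hadamard coefficients} $u_j\in C^\infty(\cU;E\boxtimes E^*)$ are the unique smooth solutions of
\begin{equation}\label{eq:transport}
(j+\nabla_\cE+\tfrac12\mathfrak h)u_j+Pu_{j-1}=0,\qquad u_{-1}=0,\qquad u_0(y,y)=\Id .
\end{equation}
This is the convention of \cite[\S3.2]{SK}. By Borel's lemma there is a section $\mathbf u(t,x,y)$, smooth on $[0,1]\times\cU$ and zero near $t=1$, whose Taylor series at $t=0$ is $\sum_j(it)^ju_j$. Fix a properly supported cut-off $\chi$ on $M\times M$, supported in $\cU$ and equal to $1$ near $\Delta$. For $0<t\le1$, let $U(t)$ be the operator with kernel
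\begin{equation}\label{eq:U}
U(t,x,y)=i^\kappa(4\pi it)^{-n/2}\,e^{i\sigma(x,y)/t}\,\chi(x,y)\,\mathbf u(t,x,y).
\end{equation}
Here and below $i^\lambda=e^{i\pi\lambda/2}$. Put $r(t)=(\partial_t+iP)U(t)$ and $Y=\supp d\chi$. The set $Y$ is disjoint from $\Delta$.

\begin{lemma}\label{lem:parametrix}
The kernel of $r(t)$ has the form
\begin{equation}\label{eq:r}
r(t,x,y)=t^{-n/2-1}e^{i\sigma/t}\,b(t,x,y)+r_0(t,x,y),
\end{equation}
where $b$ and $r_0$ are smooth on $[0,1]\times M\times M$ and properly supported, $b$ is supported in $[0,1]\times Y$, and $r_0$ vanishes to infinite order at $t=0$. For $f\in\Cc$ we have $r(t)f=O(t^\infty)$ in $\Cc$, and for $z\in\gamma$,
\begin{equation}\label{eq:duhamel}
R(z)f=i\int_0^1e^{itz}U(t)f\,dt-\int_0^1e^{itz}R(z)r(t)f\,dt .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:gauss},
\[
(\partial_t+iP)\circ t^{-n/2}e^{i\sigma/t}=t^{-n/2-1}e^{i\sigma/t}\circ\mathcal T,\qquad
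\mathcal T=t\partial_t+\nabla_\cE+\tfrac12\mathfrak h+itP .
\]
The equations \eqref{eq:transport} say that $\mathcal T\mathbf u$ vanishes to infinite order at $t=0$. Splitting $\mathcal T(\chi\mathbf u)=[\mathcal T,\chi]\mathbf u+\chi\mathcal T\mathbf u$ gives \eqref{eq:r}. Since $d_y\sigma\ne0$ on $Y$, integration by parts in $y$ gives $r(t)f=O(t^\infty)$.

The only critical point of $y\mapsto\sigma(x,y)$ is $y=x$. The critical value is $0$, and the Hessian $-\frac12g$ has signature $n-2\kappa$. Stationary phase \cite[Thms.~7.7.5--7.7.6]{Hormander} therefore produces the factor
\[
(4\pi t)^{n/2}e^{i\pi(n-2\kappa)/4}=i^{-\kappa}(4\pi it)^{n/2},
\]
and shows that $U(t)f\to f$ in $\Cc$ as $t\to0$. Now integrate
\[
\partial_t\bigl(e^{itz}U(t)f\bigr)=e^{itz}r(t)f-i(P-z)e^{itz}U(t)f
\]
over $(0,1)$, use $U(1)=0$, and apply $R(z)$.
\end{proof}

\subsection{The error does not return}

For a compact set $\cN\subset S^*M$, let
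\[
W_\cN=\{[x,d_x\sigma]\mid(x,y)\in Y,\ [y,-d_y\sigma]\in\cN\}.
\]
This compact set records where $r(t)$ sends waves that start in $\cN$. Call $\cN$ \emph{non-returning} if $\cN\subset\Omega(W_\cN)$. Compact subsets of a non-returning set are non-returning.

\begin{lemma}\label{lem:noreturn}
Every $q\in S^*M$ has a non-returning neighbourhood.
\end{lemma}

\begin{proof}
Let $Z=\{q\}$ if $q\notin\Sigma$, and $Z=L\cup\{\Phi_{-t}(q)\mid t\ge0\}$ if $q\in\Sigma$. By Hypothesis \ref{hyp}(c), $Z$ is compact. By \eqref{eq:flow}, each point of $W_{\{q\}}$ is of the form $\Phi_t(q)$ with $t>0$. It differs from $q$ because $Y\cap\Delta=\emptyset$. If it belonged to $Z$, then $q$ would lie on a periodic orbit in $\Sigma\cap S^*M$, contrary to Hypothesis \ref{hyp}(c).

So $Z\cap W_{\{q\}}=\emptyset$. As $\cN$ shrinks to $q$, the compact sets $W_\cN$ decrease to $W_{\{q\}}$. Hence $Z\cap W_\cN=\emptyset$ for some compact neighbourhood $\cN$ of $q$, which means that $q\in\Omega(W_\cN)$. Any compact neighbourhood of $q$ inside $\cN\cap\Omega(W_\cN)$ is non-returning.
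\end{proof}

Fix a chart and a trivialization of $E$ near a point $x_0$, and a cut-off $\varphi$ equal to $1$ near $x_0$. For an operator $K:\Cc\to\mathcal D'$, define the matrix
\[
\widehat K(\xi,\eta)=\int e^{-ix\cdot\xi}\,\varphi(x)\,K(\varphi e_\eta)(x)\,dx,\qquad e_\eta(y)=e^{iy\cdot\eta}.
\]
This is the Fourier transform at $(\xi,-\eta)$ of the localized kernel of $K$, taken with respect to $dy$. The conormal directions to $\Delta$ correspond to $\xi=\eta$.

\begin{proposition}\label{prop:error}
Let $K_{z,t}=R(z)r(t)$. If $\supp\varphi$ is small enough, there is $\delta_0>0$ such that, for every $j\in\N_0$ and uniformly in $z\in\gamma$ and $t\in(0,1]$,
\begin{align}
|\widehat K_{z,t}(\xi,\eta)|&\le C_j\,t^j\,(1+|\xi|+|\eta|)^{m_j}&&\text{for all }\xi,\eta,\label{eq:e1}\\
|\widehat K_{z,t}(\xi,\eta)|&\le C_j\,t^j\,(1+|\eta|)^{-j}&&\text{for }|\xi-\eta|\le\delta_0|\eta|,\label{eq:e2}
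\end{align}
with some exponents $m_j$.
\end{proposition}

\begin{proof}
Put $f_{t,\eta}=r(t)(\varphi e_\eta)$ and $d=\frac n2+1+m$. The sections $f_{t,\eta}$ are supported in a fixed compact set. Each integration by parts in $y$ against $e^{i\sigma/t}$ in \eqref{eq:r} contributes a factor $t\langle\eta\rangle$, so
\begin{equation}\label{eq:f}
\|f_{t,\eta}\|_{m,m}\le C_j\,t^{j-d}\langle\eta\rangle^j,\qquad j\in\N_0 .
\end{equation}
Together with (R), this proves \eqref{eq:e1}.

By Lemma \ref{lem:noreturn} and compactness, we can choose $\varphi$ and finitely many closed cones $\cC$, whose interiors cover $\R^n\setminus0$, such that each set $\cN=[\supp\varphi\times\cC]$ is non-returning. For small $\delta_0$, any pair with $|\xi-\eta|\le\delta_0|\eta|$ lies in one of these cones. Fix such a cone.

We claim that the family $t^df_{t,\eta}$, with $\eta\in\cC$, is uniformly smooth outside $W_\cN$. The contribution of $r_0$ is bounded in $C^\infty$. For the other term, take a cut-off $\psi$ in a chart and a closed cone $\cC'$ such that $[\supp\psi\times\cC']$ misses $W_\cN$. Its contribution to $\widehat{\psi f_{t,\eta}}(\xi')$ is an integral over a compact subset of $Y$, with phase $\tau\sigma+y\cdot\eta-x\cdot\xi'$, where $\tau=1/t$. The differential of the phase is
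\[
(\tau\,d_x\sigma-\xi',\ \tau\,d_y\sigma+\eta).
\]
By the definition of $W_\cN$, it does not vanish for non-zero $(\tau,\eta,\xi')\in[0,\infty)\times\cC\times\cC'$. By homogeneity, its length is at least $c(\tau+|\eta|+|\xi'|)$. Non-stationary phase \cite[Thm.~7.7.1]{Hormander} now proves the claim.

By (R) and the case $j=0$ of \eqref{eq:f}, Proposition \ref{prop:incoming} applies to $u=t^dR(z)f_{t,\eta}$ with $W=W_\cN$. Since $\cN\subset\Omega(W_\cN)$, it gives
\[
|\widehat K_{z,t}(\xi,\eta)|\le C_N\,t^{-d}\langle\xi\rangle^{-N}\qquad\text{for }\xi,\eta\in\cC\text{ and every }N .
\]
When $|\xi-\eta|\le\delta_0|\eta|$, take the geometric mean of this bound and \eqref{eq:e1}. Choosing first the exponent $j$ in \eqref{eq:e1} large, and then $N$ large, gives \eqref{eq:e2}.
\end{proof}

\subsection{Local expansion of the complex powers}

\begin{theorem}\label{thm:expansion}
Assume Hypothesis \ref{hyp} and \textup{(R)}. For $\Re\alpha>0$,
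\begin{equation}\label{eq:expansion}
(P-i\eps)^{-\alpha}=\frac{i^\alpha}{\Gamma(\alpha)}\int_0^1t^{\alpha-1}e^{-\eps t}\,U(t)\,dt+K(\alpha),
\end{equation}
where $K(\alpha):\Cc\to\mathcal D'$ is entire in $\alpha$. The wavefront set of the kernel of $K(\alpha)$ misses $N^*\Delta$, and $\iota_\Delta^*K(\alpha)$ is an entire function with values in $\mathcal D'(M;\End E)$.
\end{theorem}

\begin{proof}
Insert \eqref{eq:duhamel} into \eqref{eq:def}. Fubini's theorem applies for $\Re\alpha>0$, because $\int_0^1|e^{itz}|\,dt\le C\langle z\rangle^{-1}$ on $\gamma$. The substitution $\lambda=i(z-i\eps)$ and Hankel's formula give
\[
\frac1{2\pi i}\int_\gamma(z-i\eps)^{-\alpha}\,ie^{itz}\,dz
=\frac{i^\alpha e^{-\eps t}}{2\pi i}\int\lambda^{-\alpha}e^{t\lambda}\,d\lambda
=\frac{i^\alpha}{\Gamma(\alpha)}\,t^{\alpha-1}e^{-\eps t}.
\]
This proves \eqref{eq:expansion}, with
\begin{equation}\label{eq:K}
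K(\alpha)=-\frac1{2\pi i}\int_0^1\!\int_\gamma(z-i\eps)^{-\alpha}e^{itz}\,R(z)r(t)\,dz\,dt .
\end{equation}
For $\alpha$ in a compact set, \eqref{eq:sector} provides a $j$ such that
\[
\int_\gamma|(z-i\eps)^{-\alpha}e^{itz}|\,|dz|\le Ct^{-j},\qquad 0<t\le1 .
\]
Since $r(t)f=O(t^\infty)$, the family $K(\alpha)$ is entire. Moreover, by Proposition \ref{prop:error} and locally uniformly in $\alpha$, its transform $\widehat{K(\alpha)}$ is polynomially bounded, and it decays rapidly in the cone $|\xi-\eta|\le\delta_0|\eta|$. This is the assertion about the wavefront set.

Near $x_0$, and up to the smooth density factor, the pullback is given on a test function $\psi$ by
\[
\langle\iota_\Delta^*K(\alpha),\psi\rangle=(2\pi)^{-2n}\iint\widehat{K(\alpha)}(\xi,\eta)\,\widehat\psi(\eta-\xi)\,d\xi\,d\eta .
\]
Outside the cone we have $|\xi-\eta|\ge c(|\xi|+|\eta|)$, so $\widehat\psi(\eta-\xi)$ decays rapidly there. The integral thus converges absolutely and locally uniformly in $\alpha$, and it defines an entire function.
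\end{proof}

\subsection{Residues}\label{ss:residues}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Remark \ref{rem:compare} and \S\ref{ss:powers}, Theorem \ref{thm:expansion} applies. The kernel \eqref{eq:U} is locally $O(t^{-n/2})$. So the first term of \eqref{eq:expansion} has a continuous kernel for $\Re\alpha>\frac n2$, and the restriction to the diagonal exists. Since $\sigma=0$ and $\chi=1$ on $\Delta$, it equals
\begin{equation}\label{eq:mellin}
\zeta_\eps^-(\alpha)=\frac{i^\kappa}{(4\pi)^{n/2}\,\Gamma(\alpha)}\int_0^1(it)^{\alpha-n/2}\,e^{-\eps t}\,\mathbf u(t,x,x)\,\frac{dt}t+\iota_\Delta^*K(\alpha).
\end{equation}
The Taylor series of $e^{-\eps t}\mathbf u(t,x,x)$ at $t=0$ is $\sum_k(it)^kc_k(x)$, where
\[
c_k(x)=\sum_{j=0}^k\frac{(i\eps)^{k-j}}{(k-j)!}\,u_j(x,x).
\]
Hence, for every $N$, the integral in \eqref{eq:mellin} differs from
\[
\sum_{k<N}\frac{i^{\alpha-n/2+k}}{\alpha-\frac n2+k}\,c_k(x)
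\]
by a $C^\infty$-valued function holomorphic in $\Re\alpha>\frac n2-N$. It therefore continues meromorphically to $\C$. Its only possible poles are simple ones at $\frac n2-k$, with residues $c_k$. The zeros of $1/\Gamma(\alpha)$ remove those in $-\N_0$, and $\iota_\Delta^*K(\alpha)$ is entire. This proves the theorem for $P-i\eps$.

The complex conjugate operator $\overline P$ on $\overline E$ has the same principal symbol as $P$. It satisfies Hypothesis \ref{hyp} and (R), and its Hadamard coefficients are $\overline{u_j}$. The kernel of $(P+i\eps)^{-\alpha}$ is the conjugate of the kernel of $(\overline P-i\eps)^{-\bar\alpha}$. This gives the statement for $P+i\eps$.
\end{proof}

\section{Applications of the residue formula}\label{s:app}

\subsection{Scalar curvature}

The classical formula $u_1(x,x)=-\frac16R_g(x)-B(x)$, in the curvature convention of \cite[\S3.6]{SK}, turns \eqref{eq:main} into
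\[
\lim_{\eps\to0^+}\res_{\alpha=\frac n2-1}\zeta_\eps^\pm(\alpha)
=-\frac{(\mp i)^\kappa}{(4\pi)^{n/2}\,\Gamma(\frac n2-1)}\Bigl(\frac{R_g}6+B\Bigr),\qquad n\ge3 .
\]
Taking $B=0$ recovers the formula for the wave operator in \cite[Thm.~1.2]{SK}. For minus the square of a Dirac operator, the Lichnerowicz formula gives $B=-\frac14R_g-\mathbf F^E$, where $\mathbf F^E$ is the Clifford contraction of the twisting curvature. This recovers \cite[Thm.~1.3]{SK}.

\subsection{Values at non-positive integers}

The explicit remainder \eqref{eq:K} gives a little more. It is noted in \cite[\S3.6]{SK} that the remainder might contribute a global term at $\alpha=0$. For self-adjoint operators it does not.

\begin{proposition}
In the setting of Theorem \ref{thm:main}, suppose that $P$ is essentially self-adjoint, and let $j\in\N_0$. If $n$ is odd, then $\zeta_\eps^-(-j)=0$. If $n$ is even, then
\[
\zeta_\eps^-(-j)=\frac{(-1)^jj!\;i^\kappa}{(4\pi)^{n/2}}\,c_{\frac n2+j}.
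\]
In particular, for $n=2$ we have $\zeta_\eps^-(0)\to-\frac{i^\kappa}{4\pi}\bigl(\frac16R_g+B\bigr)$ as $\eps\to0^+$.
\end{proposition}

\begin{proof}
The resolvent is holomorphic and bounded above $\gamma$. For $\alpha=-j$ and $t>0$, the inner integral in \eqref{eq:K} therefore vanishes by Cauchy's theorem, so $K(-j)=0$. It remains to use $1/\Gamma(\alpha)\sim(-1)^jj!\,(\alpha+j)$ in \eqref{eq:mellin}.
\end{proof}

\end{document}
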